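# A short proof that invasion percolation and the incipient infinite cluster are mutually singular in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damron, Sapozhnikov and Vágvölgyi proved that the planar invasion percolation cluster and the incipient infinite cluster have mutually singular laws. We derive this theorem from the Russo–Seymour–Welsh and FKG inequalities alone, without near-critical scaling theory. The two clusters are told apart by the size of their largest holes. It also follows that, under every coupling, the invasion cluster is almost surely not contained in the incipient infinite cluster. In an independent last section, we shorten the proof of the same authors' estimate for the radius of the $k$th pond.

## 1. Introduction

Invasion percolation has no parameter, yet the region it grows shares many features with a large critical percolation cluster. It is therefore natural to ask whether this region can be distinguished from Kesten's incipient infinite cluster. Damron, Sapozhnikov and Vágvölgyi [6] answered the question in the plane: the two laws are mutually singular. Our purpose is to give an elementary proof of their theorem.

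We first recall the two models and discuss earlier work. We then fix notation and state the results.

### 1.1. The model

As in [6], we work on the square lattice. Give its edges independent weights $\tau_e$, uniform on $[0,1]$. An edge, and its dual edge, are *$p$-open* if $\tau_e<p$ and *$p$-closed* otherwise. The set $\omega_p$ of $p$-open edges has the law $\mathbb P_p$ of Bernoulli percolation. We write $\mathbb P_{cr}$ for this law at $p_c=1/2$.

For a subgraph $G$, let $\Delta G$ be the set of edges that are not in $G$ but have an endpoint in $G$. Start from $G_0=\{0\}$, and obtain $G_{t+1}$ by adding to $G_t$ the edge of least weight in $\Delta G_t$. The *invasion percolation cluster* (IPC) is $\mathcal S=\bigcup_tG_t$.

The *incipient infinite cluster* (IIC) is the open cluster $C(0)$ of the origin under Kesten's measure $\nu$ [12]. On cylinder events, this measure is given by
$$\nu(F)=\lim_{N\to\infty}\mathbb P_{cr}(F\mid 0\leftrightarrow\partial B(N)).$$

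Járai [11] showed that, near a distant invaded vertex, the IPC looks like the IIC. Singularity of the two laws was proved on regular trees in [1] and in the plane in [6]. The proof in [6], the only planar one we know of, compares the probabilities that a wide annulus contains no disconnecting edge. It relies on:

- exponential decay beyond the correlation length;
- near-critical stability of two-arm probabilities, which rests on Kesten's arm separation and four-arm analysis;
- a half-plane arm estimate;
- a decomposition over iterated logarithms and a conditional Borel–Cantelli lemma.

Our proof of singularity uses none of these.

The closest argument to ours is due to Sapozhnikov [16]; see also [6, Theorems 1.2 and 1.3]. He forces the invasion to fill an annulus by making all its edges $p$-open and surrounding it by a $p$-closed circuit. He bounds the IIC probability of the same event by one-arm quasi-multiplicativity. We borrow both steps. His event shows that the IIC does not stochastically dominate the IPC, but it is too rare to give singularity: in both models it occurs at only finitely many scales.

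We replace the full annulus by a net of about $K^2$ circuits of size $\ell$, and we tune $p$ to $\ell$. The net then has probability at least $e^{-\varepsilon K^2}$, with $\varepsilon$ as small as we wish. Sealing it off costs only a boundary factor $e^{-C_\varepsilon K}$. The IIC is that dense with probability at most $Ce^{-cK^2}$, where $c$ is fixed. These bounds do not depend on $\ell$, so the Borel–Cantelli lemmas separate the two laws. Crossings of many small boxes were used earlier to distinguish near-critical from critical scaling limits [2, 9, 15].

### 1.2. Notation

Distances are taken in the maximum norm. Let $B(x,r)$ be the set of vertices within distance $r$ of $x$, and let $\partial B(x,r)$ be the set of those at distance exactly $r$. We omit $x$ when $x=0$. An edge is *in* a set if both its ends are. The symbol $\leftrightarrow$ denotes connection by an open path; sets that intersect count as connected. Put
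$$\pi_p(n)=\mathbb P_p(0\leftrightarrow\partial B(n)),\qquad \pi=\pi_{p_c}.$$
Logarithms are natural. The constants $c$ and $C$ are positive and finite, and may change from line to line.

### 1.3. Main results

#### 1.3.1. Mutual singularity

**Theorem 1.1** ([6, Theorem 1.8]). *The IPC and the IIC have mutually singular laws.*

We prove a more explicit statement. For a graph $G$ containing the origin, define
$$h_n(G)=\max_{x\in B(n)}\operatorname{dist}(x,G),\qquad H(G)=\liminf_{n\to\infty}\frac{\sqrt{\log\log n}}{n}\,h_n(G).$$
Thus $h_n(G)$ measures the largest hole of $G$ centered in $B(n)$.

**Theorem 1.2.** *We have $H(\mathcal S)=0$ almost surely, whereas $H(C(0))>0$ $\nu$-almost surely.*

**Remark 1.** Theorem 1.1 follows at once, even if only the vertex sets are observed. Moreover, $G\subset G'$ implies $H(G)\ge H(G')$. Hence, in every coupling, the IPC is contained in the IIC with probability zero. The theorem of [16] says that this probability is less than one.

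#### 1.3.2. Radii of the ponds

Almost surely, the invaded weights have upper limit $p_c$ and exceed $p_c$ infinitely often [4]. We can therefore define the first *outlet* $\hat e_1$ as the heaviest invaded edge, and $\hat e_k$ as the heaviest edge invaded after $\hat e_{k-1}$. Their weights satisfy $\hat\tau_1>\hat\tau_2>\dots>p_c$. Let $U_k$ be the invaded region just before $\hat e_k$ is added. It makes up the first $k$ *ponds*, and its radius is $\hat R_k=\max\{|x|:x\in U_k\}$.

The result with the longest proof in [6] is the following. The case $k=1$ is from [3].

**Theorem 1.3** ([6, Theorem 1.5]). *For each $k\ge1$ there are $c$ and $C$ such that, for all $n\ge2$,*
$$c(\log n)^{k-1}\pi(n)\le\mathbb P(\hat R_k\ge n)\le C(\log n)^{k-1}\pi(n).$$

**Remark 2.** For this theorem we do use Kesten's near-critical estimates, but only at one parameter at a time. Section 6.2 of [6] develops separation, quasi-multiplicativity and a differential inequality for arm events with two parameters. We replace that theory by the Cauchy–Schwarz inequality. We do not revisit Theorems 1.1–1.4 of [6].

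### 1.4. Structure of the paper

Section 2 recalls the classical crossing estimates. Section 3 contains the entire proof of Theorems 1.1 and 1.2. Theorem 1.3 is proved in Section 4, which is independent of Section 3.

## 2. Preliminary results

For an integer $\ell\ge1$, let $\sigma(p,\ell)$ be the $\mathbb P_p$-probability that $B(\ell)$ has an open left–right crossing. Define the events
$$O(x,\ell)=\{\text{an open circuit in }\{y:\ell\le|y-x|\le3\ell\}\text{ surrounds }x\},$$
$$I(x,\ell)=\{B(x,\ell-1)\not\leftrightarrow\partial B(x,4\ell)\}.$$
Besides the FKG inequality, we need two standard facts.

**1.** The Russo–Seymour–Welsh (RSW) theorem [10, Theorem 11.70] provides a continuous increasing function $\varphi$ on $[0,1]$, positive on $(0,1]$ and with $\varphi(1)=1$, such that for all $p$ and $\ell$,
$$\mathbb P_p(O(x,\ell))\ge\varphi(\sigma(p,\ell)),\qquad \mathbb P_p(I(x,\ell))\ge\varphi(1-\sigma(p,\ell)).\tag{1}$$
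The second inequality is the first one on the dual lattice. Indeed, if $B(\ell)$ has no open left–right crossing, then $(\frac12,\frac12)+B(\ell)$ has a closed top–bottom crossing. A closed circuit in the corresponding dual annulus implies $I(0,\ell)$. At $p_c$, primal and dual squares are both crossed with probability at least $1/2$, so
$$\mathbb P_{cr}(I(x,\ell))\ge\varphi(1/2).\tag{2}$$

**2.** For $p\ge p_c$ and $m,N\ge1$,
$$\pi_p(m)\,\mathbb P_p(B(4m)\leftrightarrow\partial B(N))\le C\pi_p(N).\tag{3}$$
This is the usual gluing consequence of RSW and FKG (see [12, (29)]). One joins the two arms with an open circuit inside $B(m)$, an open circuit outside $B(4m)$ and an open crossing that meets both.

## 3. Proofs of Theorems 1.1 and 1.2

We prove one lemma for each cluster.

**Lemma 3.1.** *For all integers $m,\ell\ge1$,*
$$\nu\big(h_{4m}(C(0))<\ell\big)\le Ce^{-c(m/\ell)^2}.$$

*Proof.* We may assume that $m\ge10\ell$. Place at least $c(m/\ell)^2$ disjoint boxes $B(x,4\ell)$ in $B(4m)\setminus B(m)$. Let $F$ be the event that $I(x,\ell)$ fails for every one of them. If $h_{4m}(C(0))<\ell$, then each $B(x,\ell-1)$ is connected to the origin, so $F$ occurs.

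By independence and (2), $\mathbb P_{cr}(F)\le e^{-c(m/\ell)^2}$. By independence and (3), for $N>4m$,
$$\mathbb P_{cr}(F,\,0\leftrightarrow\partial B(N))\le\pi(m)\,\mathbb P_{cr}(F)\,\mathbb P_{cr}(B(4m)\leftrightarrow\partial B(N))\le C\,\mathbb P_{cr}(F)\,\pi(N).$$
Divide by $\pi(N)$ and let $N\to\infty$. $\square$

**Lemma 3.2.** *For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For all integers $K\ge2$ and $\ell\ge1$, there is an event $E$, determined by the weights of the edges in $\{\ell\le|x|\le8K\ell\}$, such that*
$$\mathbb P(E)\ge e^{-\varepsilon K^2-C_\varepsilon K}\qquad\text{and}\qquad h_{2K\ell}(\mathcal S)\le7\ell\ \text{ on }E.$$

*Proof.* Fix $s\in(0,1)$ with $\varphi(s)\ge e^{-\varepsilon/9}$. By continuity, there is a $p$ with $\sigma(p,\ell)=s$. Put $R=(2K+8)\ell$ and
$$X=\{x\in2\ell\mathbb Z^2:4\ell\le|x|\le2K\ell\},\qquad Y=\ell\mathbb Z^2\cap\partial B(R).$$
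Then $|X|\le9K^2$ and $|Y|\le48K$. Let $E$ be the event that $\omega_p$ satisfies $O(x,\ell)$ for all $x\in X$ and $I(y,\ell)$ for all $y\in Y$.

The first family of events is increasing and depends on the edges in $\{\ell\le|z|\le(2K+3)\ell\}$. The second is decreasing and depends on the edges in $\{(2K+4)\ell\le|z|\le8K\ell\}$. Independence, FKG and (1) give
$$\mathbb P(E)\ge\varphi(s)^{9K^2}\varphi(1-s)^{48K},$$
which is the required bound.

Suppose now that $E$ occurs. For each $x\in X$, choose a circuit $\gamma_x$ as in $O(x,\ell)$, and let $\Gamma$ be the union of these circuits. The closed region bounded by $\gamma_x$ contains $x+[-\ell,\ell]^2$ and is contained in $x+[-3\ell,3\ell]^2$. This has three consequences.

- *$\Gamma$ is connected.* Let $x,x'\in X$ be neighbors in the grid $2\ell\mathbb Z^2$. Their regions share the point $(x+x')/2$. Neither region lies in the interior of the other, since each contains a point at distance $3\ell$ from the other's center. So $\gamma_x$ meets $\gamma_{x'}$.
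- *Every path from $0$ to $\partial B(4\ell)$ meets $\Gamma$.* Its endpoint lies in $B(x,\ell)$ for some $x\in X$, while $0\notin B(x,3\ell)$.
- *Every vertex of $B(2K\ell)$ is within distance $7\ell$ of $\Gamma$,* because it is within distance $4\ell$ of $X$.

It remains to show that $\Gamma\subset\mathcal S$. When the invasion first reaches $\partial B(4\ell)$, it has touched $\Gamma$. The boxes $B(y,\ell-1)$, $y\in Y$, cover $\partial B(R)$, so every $p$-open cluster meeting $B(4\ell)$ is finite. The invasion must therefore take a $p$-closed edge at some later step. Just before that step, its boundary contains no $p$-open edge. Since $\Gamma$ is connected and $p$-open, all of $\Gamma$ has been invaded by then. $\square$

*Proof of Theorem 1.2.* For the IIC, apply Lemma 3.1 with $m=2^j$ and $\ell=\lfloor a2^j/\sqrt{\log j}\rfloor$. If $a>0$ is small enough, the bound is at most $Cj^{-2}$. So, $\nu$-almost surely,
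$$h_{2^{j+2}}(C(0))\ge\lfloor a2^j/\sqrt{\log j}\rfloor\quad\text{for all large }j.$$
Since $h_n$ is nondecreasing in $n$, we get $H(C(0))\ge a/8$.

For the IPC, fix an integer $A\ge1$. Let $E_j$ be the event of Lemma 3.2 with
$$\varepsilon=\frac1{2A^2},\qquad K_j=\lceil A\sqrt{\log j}\,\rceil,\qquad \ell_j=j!\,.$$
For large $j$ we have $8K_j\ell_j<\ell_{j+1}$, so the events $E_j$ are independent from some index on. Also $\mathbb P(E_j)\ge j^{-1/2-o(1)}$. Hence, almost surely, infinitely many of them occur.

Put $n_j=2K_j\ell_j$. Then $\log\log n_j\sim\log j$, and $h_{n_j}(\mathcal S)/n_j\le7/(2K_j)$ on $E_j$. Thus $H(\mathcal S)\le7/(2A)$ almost surely. Let $A\to\infty$. $\square$

*Proof of Theorem 1.1.* The measurable set $\{G:H(G)=0\}$ has probability one for the IPC and probability zero for the IIC. $\square$

## 4. Proof of Theorem 1.3

In this section, constants may depend on $k$.

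### 4.1. Correlation length and arm estimates

Fix a small $\varepsilon_0>0$. For $p>p_c$, let $L(p)$ be the least $n\ge1$ such that $[0,n]^2$ is crossed horizontally with $\mathbb P_p$-probability at least $1-\varepsilon_0$. For real $r>0$, put $p_r=\sup\{p:L(p)>r\}$, so that $p_r=1$ when $r<1$.

Let $\alpha(m)$ be the critical probability that an edge has four alternating open and closed arms to distance $m$. Let $\alpha(d,m)$ be the critical probability of four such arms from $B(d)$ to $\partial B(m)$.

We quote the following results, which are also inputs to [6]. Reference [14] is written for the triangular lattice, but these results do not use conformal invariance and hold on $\mathbb Z^2$.

1. ([11, (2.6)–(2.10)], [14, Lemma 39].) The probability that a $p_r$-closed dual circuit of diameter at least $n$ surrounds the origin is at most $Ce^{-cn/r}$.

2. ([13, Theorem 1 and (3.61)].) If $\lambda\ge1$ and $p=p_{n/\lambda}$, then $\pi_p(n)\le C\lambda^{1/2}\pi(n)$.

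3. ([13, (4.5)], [14, Proposition 34].) We have $c\le(p_m-p_c)m^2\alpha(m)\le C$.

4. ([14, Propositions 12 and 17, Theorem 24].) Changing a radius by a bounded factor changes $\alpha$ by a bounded factor. Moreover,
$$\alpha(d)\alpha(d,m)\le C\alpha(m)\quad(d\le m),\qquad \sum_{d=1}^m d\,\alpha(d)\le Cm^2\alpha(m).$$

5. ([13, Lemma 8], [14, Theorems 24 and 27].) Let $p\in[p_c,p_m]$ and $d\le m$. Four alternating arms from an edge to distance $d$ have $\mathbb P_p$-probability at most $C\alpha(d)$. An open and a closed arm across a half-annulus with radii $d$ and $m$ have $\mathbb P_p$-probability at most $Cd/m$.

6. (Separation and extension of critical arms; [13, Lemma 4], [14, Theorem 11 and Proposition 12].) Put
$$Q=[-5m,5m]\times[3m,5m],\qquad V=[-m,m]\times[2m,6m],\qquad D=B((0,4m),m/2).$$
For $m\ge m_0$ and each edge $e$ in $D$, the following event has critical probability at least $c\alpha(m)$: the ends of $e$ are joined to the top and bottom of $V$ by open paths in $V$, and the dual of $e$ lies on a closed left–right dual crossing of $Q$.

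### 4.2. Upper bound

We follow the scheme of [3, 6, 11]. A single dyadic index, shared by all the outlets, replaces the sums over iterated logarithms.

Set $r_k=n$. For $i<k$, let $r_i$ be the largest power of $2$ not exceeding $\min(\hat R_i+1,n)$. The nondecreasing vector $(r_i)$ has at most $C(\log n)^{k-1}$ possible values. Fix one, and let $E$ be the event that this value is taken and $\hat R_k\ge n$. It suffices to show that $\mathbb P(E)\le C\pi(n)$.

On $E$, the following hold for each $i\le k$.

(a) A path with weights at most $\hat\tau_i$ joins $B(4r_{i-1})$ to $\partial B(r_i)$, where $r_0=0$. This is trivial if $4r_{i-1}\ge n$. Otherwise it holds because every edge of $\mathcal S$ that is not in $B(4r_{i-1})$ has weight at most $\hat\tau_i$.

(b) A dual circuit with weights at least $\hat\tau_i$ and diameter at least $r_i$ surrounds the origin. It is found among the duals of the edges of $\Delta U_i$.

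Write $q_i(s)=p_{r_i/2^s}$. Let $T$ be the least integer $s\ge0$ such that $\hat\tau_i<q_i(s)$ for all $i\le k$. On $E\cap\{T=s\}$, the $i$th connection in (a) is $q_i(s)$-open for every $i$. These $k$ connection events depend on disjoint sets of edges. By (3) and item 2, their joint probability is at most
$$\pi_{q_1(s)}(r_1)\prod_{i=2}^k\frac{C\pi_{q_i(s)}(r_i)}{\pi(r_{i-1})}\le C2^{ks/2}\pi(n).$$

If $s\ge1$, then for some $i$ the circuit in (b) is also $q_i(s-1)$-closed. By item 1, the existence of such a circuit has probability at most $Ce^{-c2^s}$. This event is increasing in the weights, while the connection events are decreasing. FKG therefore gives
$$\mathbb P(E)\le C\pi(n)\sum_{s\ge0}2^{ks/2}e^{-c2^s}\le C\pi(n).\qquad\square$$

### 4.3. Lower bound

As in [6], we construct a path with $k-1$ edges that are not $p_c$-open, and force the invasion to take each of them.

Let $Q,V,D$ be as in item 6. The four rotations of $Q$ about the origin cover the *ring* $\{3m\le|x|\le5m\}$. Let $W$ be the decreasing event that none of these four rectangles contains an open path between its long sides. On $W$, no open path joins $B(3m)$ to $\partial B(5m)$.

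For $q>p_c$ and an edge $e$ in $D$, define
$$Y_e=\{\omega_{p_c}\cup\{e\}\text{ crosses }V\text{ vertically},\ \ \omega_q\setminus\{e\}\in W\},$$
and put
$$F_m=\bigcup_{e\text{ in }D}\big(Y_e\cap\{p_c\le\tau_e<q\}\big).$$

Events of this type are estimated in [6, Corollary 6.2] and in [5] through arms with two parameters. We instead count critical pivotal edges and then raise the parameter, a device also used in [7, 9]. The moment bounds and the derivative bound below are standard computations; compare [8, Lemma 3.1] and [17, Lemma 6.2].

**Lemma 4.1.** *There is $c>0$ such that, for every $m\ge m_0$, some $q>p_c$ gives $\mathbb P(F_m)\ge c$.*

*Proof.* Write $N=m^2\alpha(m)$. Call an edge $e$ in $D$ a *gate* if $\omega_{p_c}\in W$ and $\omega_{p_c}\cup\{e\}$ crosses $V$ vertically. Let $M$ be the number of gates.

Given the edges in $V$, the event of item 6 is decreasing. The other three rotations of $Q$ are disjoint from $V$, so FKG and RSW let us block them at a constant cost. Hence $\mathbb EM\ge cN$.

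A gate is pivotal for the vertical crossing of $Q$, so it has four alternating arms to distance of order $m$. By independence and item 4, two edges at distance of order $d\ge1$ are both gates with probability at most
$$C\alpha(d)^2\alpha(d,m)\le C\alpha(d)\alpha(m).$$
Equal or adjacent edges are counted under $d=1$. Thus
$$\mathbb EM^2\le Cm^2\alpha(m)\sum_{d\le m}d\,\alpha(d)\le CN^2.$$

Next, let $p\in[p_c,p_m]$. Suppose that an edge at distance of order $d\ge1$ from the boundary of $Q$ is pivotal for the vertical crossing. It has four arms to distance of order $d$. An open and a closed arm continue, within a half-plane, to distance of order $m$. By item 5, this has probability at most $C\alpha(d)d/m$. There are at most $Cm$ edges at each distance, so Russo's formula and item 4 give
$$\mathbb P(\omega_{p_c}\in W,\ \omega_q\notin W)\le C(q-p_c)N,\qquad q\in[p_c,p_m].$$

Take $q=p_c+\eta(p_m-p_c)$, where $\eta>0$ is a small constant. By item 3 and the Cauchy–Schwarz inequality,
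$$\mathbb E[M;\,\omega_q\in W]\ge\mathbb EM-\sqrt{\mathbb EM^2\cdot\mathbb P(\omega_{p_c}\in W,\ \omega_q\notin W)}\ge(c-C\sqrt\eta)N\ge c'N.$$

The union defining $F_m$ is disjoint. Indeed, if distinct edges $e$ and $f$ both qualified, then $\omega_q\setminus\{e\}$ would contain $\omega_{p_c}\cup\{f\}$, and so would not be in $W$. Moreover, $Y_e$ is independent of $\tau_e$, and it holds whenever $e$ is a gate and $\omega_q\in W$. Using item 3 again,
$$\mathbb P(F_m)=(q-p_c)\sum_e\mathbb P(Y_e)\ge(q-p_c)\,\mathbb E[M;\,\omega_q\in W]\ge c.\qquad\square$$

*Proof of the lower bound.* The first pond contains the $p_c$-open cluster of the origin. This settles the case $k=1$ and the case of bounded $n$.

Otherwise, choose powers of four $m_1<\dots<m_{k-1}$ in $[m_0,n/6]$. There are at least $c(\log n)^{k-1}$ choices. Let $A$ be the event that there are:

- $p_c$-open circuits around the origin in $\{2m_i\le|x|<3m_i\}$ and in $\{5m_i<|x|\le6m_i\}$, for each $i$;
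- $p_c$-open paths from $0$ to $\partial B(3m_1)$, from $B(5m_i)$ to $\partial B(3m_{i+1})$ for $i<k-1$, and from $B(5m_{k-1})$ to $\partial B(n)$.

The $k$ path events are independent, and all are implied by $0\leftrightarrow\partial B(n)$. So RSW and FKG give $\mathbb P(A)\ge c\pi(n)$.

The events $F_{m_i}$ are independent. Once the weights in the $k-1$ rings are fixed, they are increasing in $\omega_{p_c}$. The event $A$ is increasing and does not depend on these weights. Applying FKG conditionally on the rings, we find that $J=A\cap\bigcap_iF_{m_i}$ satisfies
$$\mathbb P(J)\ge\mathbb P(A)\prod_i\mathbb P(F_{m_i})\ge c\pi(n).$$

Different choices of $(m_i)$ give disjoint events $J$. Indeed, on $J$, the $m_i$ are exactly the powers of four $m\in[m_0,n/6]$ for which no $p_c$-open path joins $B(3m)$ to $\partial B(5m)$. It remains to show that $\hat R_k\ge n$ on $J$.

Let $e_i$ be the edge supplied by $F_{m_i}$. The circuits, paths and crossings combine into a path $\gamma$ from $0$ to $\partial B(n)$ whose only $p_c$-closed edges are $e_1,\dots,e_{k-1}$.

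We claim that each $e_i$ is invaded. The invasion touches the inner circuit at scale $m_i$ before leaving $B(3m_i)$, and a $p_c$-open path joins this circuit to an end of $e_i$. By $Y_{e_i}$, the edges lighter than $e_i$ do not connect $B(3m_i)$ to infinity. So, after touching the circuit, the invasion must take an edge of weight at least $\tau_{e_i}$. Just before the first such step, its boundary contains no $p_c$-open edge, and hence contains $e_i$. The edge taken is therefore $e_i$.

Since infinitely many $p_c$-closed edges are invaded, $\mathcal S$ contains every $p_c$-open cluster that it meets. Thus $\gamma\subset\mathcal S$. All outlets are $p_c$-closed, so $\gamma$ misses $\hat e_j$ for some $j\le k$. But $\hat e_j$ is the only edge of $\Delta U_j$ that is ever invaded: the others are heavier than $\hat e_j$, and all edges invaded later are lighter. Hence $\gamma\subset U_j\subset U_k$, and $\hat R_k\ge n$. $\square$

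## References

[1] O. Angel, J. Goodman, F. den Hollander and G. Slade. Invasion percolation on regular trees. *Ann. Probab.* **36** (2008), 420–466.

[2] S. Aumann. Singularity of full scaling limits of planar nearcritical percolation. arXiv:1301.5175.

[3] J. van den Berg, A. A. Járai and B. Vágvölgyi. The size of a pond in 2D invasion percolation. *Electron. Commun. Probab.* **12** (2007), 411–420.

[4] J. T. Chayes, L. Chayes and C. M. Newman. The stochastic geometry of invasion percolation. *Comm. Math. Phys.* **101** (1985), 383–407.

[5] M. Damron, J. Hanson and P. Sosoe. Arm events in two-dimensional invasion percolation. arXiv:1609.06626.

[6] M. Damron, A. Sapozhnikov and B. Vágvölgyi. Relations between invasion percolation and critical percolation in two dimensions. *Ann. Probab.* **37** (2009), 2297–2331.

[7] H. Duminil-Copin, I. Manolescu and V. Tassion. Near critical scaling relations for planar Bernoulli percolation without differential inequalities. arXiv:2111.14414.

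[8] C. Garban, G. Pete and O. Schramm. The Fourier spectrum of critical percolation. *Acta Math.* **205** (2010), 19–104.

[9] C. Garban, G. Pete and O. Schramm. The scaling limits of near-critical and dynamical percolation. arXiv:1305.5526.

[10] G. Grimmett. *Percolation*, 2nd ed. Springer, 1999.

[11] A. A. Járai. Invasion percolation and the incipient infinite cluster in 2D. *Comm. Math. Phys.* **236** (2003), 311–334.

[12] H. Kesten. The incipient infinite cluster in two-dimensional percolation. *Probab. Theory Related Fields* **73** (1986), 369–394.

[13] H. Kesten. Scaling relations for 2D-percolation. *Comm. Math. Phys.* **109** (1987), 109–156.

[14] P. Nolin. Near-critical percolation in two dimensions. *Electron. J. Probab.* **13** (2008), 1562–1623.

[15] P. Nolin and W. Werner. Asymmetry of near-critical percolation interfaces. *J. Amer. Math. Soc.* **22** (2009), 797–819.

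[16] A. Sapozhnikov. The incipient infinite cluster does not stochastically dominate the invasion percolation cluster in two dimensions. *Electron. Commun. Probab.* **16** (2011), 775–780.

[17] W. Werner. Lectures on two-dimensional critical percolation. arXiv:0710.0856.
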